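# The toric Chow morphism of a supernormal configuration is an isomorphism, with a converse in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoşten, Maclagan and Sturmfels proved that the virtual initial ideals of a supernormal configuration correspond bijectively to its virtual chambers. Haiman and Sturmfels strengthened this to an isomorphism between the *reduced* toric Hilbert scheme and the *reduced* toric Chow quotient. We prove that the schemes themselves are isomorphic, and that they can be non-reduced. We also determine all configurations of dimension at most three for which the bijection holds: they are the supernormal ones and one further explicit family.

## 1. Results

Let k be a field and let B = {b₁,…,bₙ} ⊂ ℤᵐ span ℝᵐ. We take the bᵢ primitive and distinct, which loses nothing (Remark 2.3). For u ∈ ℤᵐ let u⁺ and u⁻ be the positive and negative parts of Bu = (bᵢ·u)ᵢ. Grade S = k[x₁,…,xₙ] by ℤⁿ/Bℤᵐ, and let J_B = ⟨x^{u⁺} − x^{u⁻}⟩. The Gale dual A = (a₁,…,aₙ) consists of the images of the unit vectors in ℝⁿ/Bℝᵐ.

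A *virtual initial ideal* is a monomial ideal with the Hilbert function of J_B. A *triangulation* of A is a simplicial complex Δ on {1,…,n} such that each point of cone(A) equals Ac for a unique c ≥ 0 supported on a face. The complements of its maximal faces index bases of ℝᵐ in B, and these bases form a *virtual chamber* 𝒱.

Call w ∈ cone(B) *generic* if it is orthogonal to no nonzero lattice vector. The bases whose cones contain such a w form a *real chamber* 𝒱_w.

The radical of a virtual initial ideal is the Stanley–Reisner ideal of a triangulation ([St, Theorem 10.10], [HMS, §6]). This defines a map

Φ : {virtual initial ideals} → {virtual chambers}.

A basis σ ⊂ B is *empty* if B ∩ cone(σ) = σ, and *unimodular* if it generates ℤᵐ. The configuration B is *supernormal* if B ∩ cone(B₀) generates the monoid ℤᵐ ∩ cone(B₀) for every B₀ ⊂ B. Equivalently, every empty basis is unimodular [HMS, Proposition 3.1].

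Let Hilb be the toric Hilbert scheme. Its R-points are the homogeneous ideals of R⊗S whose quotient is locally free of rank one in each degree occurring in S. Let Chow be the toric Chow quotient, that is, the inverse limit of the GIT quotients X_δ = Proj ⊕_r S_{rδ}. The Chow morphism ch: Hilb → Chow of [HS, §5] induces Φ on torus-fixed points.

### Previous results

- Φ is bijective for unimodular B (Sturmfels [St, Lemma 10.14]).
- For supernormal B, the Gröbner fan of J_B equals the chamber complex of B, and Φ is bijective [HMS, Theorems 1.1 and 1.2].
- For supernormal B, ch induces an isomorphism of reduced schemes. It is an isomorphism of schemes *provided Chow is reduced* (Haiman and Sturmfels [HS, Corollary 5.9]). This is the strongest form of the theorem known to me.
- For m = 2, Hilb is smooth and irreducible (Maclagan and Thomas [MT]).

### New results

Each virtual chamber 𝒱 has an affine chart Chow_𝒱, and these charts cover Chow (Lemma 2.1).

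**Theorem A.** *Let B be arbitrary, and let 𝒱 be a virtual chamber in which every empty basis is unimodular. Then ch is an isomorphism over Chow_𝒱, and Φ⁻¹(𝒱) is a single ideal. In particular, if B is supernormal, then ch: Hilb → Chow is an isomorphism of schemes.*

This removes the reducedness hypothesis of [HS]. That hypothesis already fails for a lattice polygon with eight points (Proposition 3.1).

Call B ⊂ ℤ³ a *cross* if it lies in a union of two planes Π₁ ∪ Π₂ and becomes supernormal on adding one or both primitive vectors of the line Π₁ ∩ Π₂, where each added vector lies in both cone(B∩Π₁) and cone(B∩Π₂). For example, for ℓ ≥ 0,

{(1,0,−j), (0,1,−j) : 0 ≤ j ≤ ℓ} ∪ {(−1,0,ℓ+2), (0,−1,ℓ+3)}

is a cross with added vector (0,0,1). It generates ℤ³ and is not supernormal.

**Theorem B.** *For m ≤ 3 the following are equivalent:*

1. *Φ is bijective.*
2. *ch is an isomorphism of schemes.*
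3. *B is supernormal or a cross.*

The new case is m = 3. Its proof uses the following result, which holds in all dimensions.

Put P_c = {z ∈ ℝᵐ : Bz ≤ c}. For integral c put F_c = P_c ∩ ℤᵐ and Q_c = conv(F_c). A face of Q_c with direction space V is *covered* if its outer normal cone lies in cone(B ∩ V^⊥).

**Theorem C.** *Let m be arbitrary.*

(a) *The following are equivalent: (i) the Gröbner fan equals the chamber complex; (ii) every edge of every Q_c is covered; (iii) every real chamber has exactly one preimage under Φ.*

(b) *If Φ is bijective and B is not contained in a union of two hyperplanes, then every two-dimensional face of every Q_c is covered.*

For m ≥ 4 a gap remains between the sufficient condition of Theorem A and the necessary conditions of Theorem C. I do not claim a classification there.

## 2. Preliminaries

A *fiber* is a nonempty set F_c. The map z ↦ x^{c−Bz} identifies it with the monomials of degree c. So a virtual initial ideal selects one *standard* point in each fiber. For generic w, the initial ideal in_w(J_B) selects the w-maximal point and maps to 𝒱_w.

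For a basis σ let z_σ(c) solve bᵢ·z = cᵢ for i ∈ σ. Call σ *feasible* for c if z_σ(c) ∈ P_c. Equivalently, Ac ∈ cone(aᵢ : i ∉ σ).

Fix 𝒱, with triangulation Δ. Each nonempty P = P_c has a unique point v(P) whose slack vector c − Bv(P) is supported on a face of Δ. This point is z_σ(c) for every feasible σ ∈ 𝒱. The rule v satisfies

**(R)** v(P+z) = v(P)+z; and if P ⊂ P′ and v(P′) ∈ P, then v(P) = v(P′).

Conversely, every rule P ↦ v(P) ∈ P satisfying (R) comes from a virtual chamber. This restates [HMS, Lemma 6.6]: triangulations correspond to the sections of ℝⁿ_{≥0} → cone(A) whose image is an order ideal.

For u ∈ ℤᵐ put

C(u) = cone(b ∈ B : b·u ≥ 0), W(u) = cone(b ∈ B : b·u = 0).

Thus C(u) is the normal cone of P_{u⁺} at u. For a basis σ put L_σ = {u ∈ ℤᵐ : bᵢ·u ≥ 0 for i ∈ σ}.

Call u *admissible* if u⁻ is supported on a face of Δ. This is equivalent to u ∈ L_σ for some σ ∈ 𝒱, and also to v(P_{u⁺}) = u. For 𝒱_w it means w ∈ C(u). We use two elementary facts.

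**(F1)** If u ≠ 0 is admissible and Φ(M) = 𝒱, then x^{u⁻} ∉ M, so x^{u⁺} ∈ M. Hence z is not standard in any fiber containing both z and z+u.

**(F2)** If u ≠ 0, then u and −u are not both admissible. By separation, any two cones of 𝒱 therefore share an interior point (compare [DHSS]).

**Lemma 2.1.** *Chow is covered by affine open sets Chow_𝒱. The R-points of Chow_𝒱 are the functions ξ from admissible vectors to R that restrict to a monoid homomorphism L_σ → (R,·) for each σ ∈ 𝒱.*

*Proof.* The quotient X_δ depends only on the cell containing δ in the chamber complex of A. There is a transition map X_{δ′} → X_δ when δ lies in the closure of the cell of δ′.

Let ρ(δ) be the face of Δ whose cone contains δ in its relative interior. The monomials with support ρ = ρ(δ) define an affine open subset of X_δ,

U_ρ = Spec k[u ∈ ℤᵐ : bᵢ·u ≥ 0 for i ∉ ρ].

The transition maps restrict to the maps between these sets given by inclusions of monoids. Let Chow_𝒱 be the open set where every component lies in U_{ρ(δ)}. Relative interiors of cones are connected, so Chow_𝒱 is the inverse limit of the U_ρ over ρ ∈ Δ. This gives its R-points.

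To see that the charts cover, take a geometric point of Chow. Its δ-component is a closed semistable orbit, with some support π(δ). The point δ lies in the relative interior of cone(A_{π(δ)}). If δ lies in the closure of the cell of δ′, then π(δ) is the smallest face of π(δ′) whose cone contains δ.

This last assertion extends to every δ ∈ cone(A_{π(δ′)}). Indeed, the half-open segment from δ′ to δ stays in the relative interior of that cone, so π does not change as the segment passes from cell to cell.

Let s(δ) be the lexicographically least nonnegative vector of degree δ supported in π(δ). If 0 ≤ y ≤ s(δ′) and y has degree δ, then supp(y) ⊂ π(δ) ⊂ π(δ′). Comparing s(δ′) with s(δ′) − y + s(δ) gives y = s(δ). So the image of s is an order ideal, and s defines a triangulation. Its chart contains our point, since ρ(δ) ⊂ π(δ). ∎

**Lemma 2.2.** *Suppose that for every k-algebra R, every ξ ∈ Chow_𝒱(R) and every fiber F there are z_F ∈ F and φ: F → R such that:*

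(a) *every point of F can be moved to z_F within F by admissible steps;*

(b) *φ(z_F) = 1, and φ(z) = ξ(u)φ(z+u) whenever u is admissible and z, z+u ∈ F.*

*Then ch is an isomorphism over Chow_𝒱. Moreover, whenever ch is an isomorphism over Chow_𝒱, the set Φ⁻¹(𝒱) is a single ideal.*

*Proof.* Put I_ξ = ⟨x^{u⁺} − ξ(u)x^{u⁻} : u admissible⟩.

For sufficiently divisible δ, the δ-component of ch(I) is Proj ⊕_r (R⊗S/I)_{rδ} → X_δ. If a power of a monomial generates its graded piece of R⊗S/I, then so does the monomial. Hence ch(I) = ξ exactly when every monomial supported on a face of Δ generates its graded piece and I ⊃ I_ξ.

The graded piece of R⊗S/I_ξ belonging to F has generators [z] for z ∈ F, and relations [z] = ξ(u)[z+u]. By (a) and (b) it is free on [z_F]. So I_ξ ∈ Hilb(R).

If the slack vector of z is supported on a face, then (F2) shows that no nonzero admissible step within F starts at z. So z = z_F, and therefore ch(I_ξ) = ξ. Any I over ξ contains I_ξ, and so equals it, because a surjection of invertible modules is an isomorphism. This proves the first assertion.

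For the second, let ξ₀ vanish on all nonzero admissible vectors. Then Φ⁻¹(𝒱) consists of the monomial ideals over ξ₀. The point ξ₀ is torus-fixed and ch is equivariant, so its unique preimage is monomial. ∎

**Remark 2.3.** Positively rescaling or repeating vectors changes neither the family of polyhedra P_c nor the family of fibers. Virtual chambers and virtual initial ideals are the rules satisfying (R) on these two families, and Φ matches rules that agree on integral polyhedra. So Φ depends only on the rays of B, as do the hypotheses of Lemma 2.2. The theorems therefore apply to any configuration through its primitive ray generators.

## 3. The isomorphism theorem

The idea is to transport one identity along a path of the parametric simplex method, chosen so that it visits only empty bases.

### Proof of Theorem A

Let Ω be the set of c ∈ ℝⁿ such that every inequality bᵢ·z ≤ cᵢ is attained on P_c. This set is convex. It has nonempty interior: for c near (|b₁|,…,|bₙ|), the point cᵢbᵢ/|bᵢ|² lies in P_c, because the rays are distinct.

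*A basis σ that is feasible for an interior point c of Ω is empty.* Suppose instead that bⱼ = Σ_{i∈σ} λᵢbᵢ with λᵢ ≥ 0 and j ∉ σ. The nonzero linear form Σλᵢcᵢ − cⱼ is nonnegative on Ω, hence positive at c. This says bⱼ·z_σ(c) > cⱼ, contradicting feasibility.

Fix ξ ∈ Chow_𝒱(R) and a fiber F. Put cᵢ = max_{z∈F} bᵢ·z, so that F = F_c and c ∈ Ω. Choose σ ∈ 𝒱 feasible for an interior point of Ω very close to c. Then σ is empty, hence unimodular, and it is also feasible for c. So

z_F := v(P_c) = z_σ(c)

lies in F, and z_F − z ∈ L_σ for all z ∈ F. This gives Lemma 2.2(a). Put φ(z) = ξ(z_F − z).

To prove (b), translate so that z = 0. Given an admissible u with 0, u ∈ F, we must show

ξ(z_F) = ξ(u) ξ(z_F − u).  (1)

Put g = u⁺. Then g ≤ c. Also g ∈ Ω, since each inequality of P_g is attained at 0 or at u.

For unimodular τ ∈ 𝒱 put y_τ = z_τ(g). Both y_τ and y_τ − u lie in L_τ. Consider the statement

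E(τ): ξ(y_τ) = ξ(u) ξ(y_τ − u).

Choose interior points g′ and c′ of Ω, in general position and very close to g and c. The image under A of the segment from g′ to c′ passes through a sequence of maximal cones of Δ, with consecutive cones sharing a facet. Let τ₀,…,τ_r ∈ 𝒱 be the corresponding bases. The segment lies in the interior of Ω, so all of them are empty, hence unimodular.

The basis τ₀ is feasible for g. So y_{τ₀} = v(P_g) = u, and E(τ₀) holds.

Let τ and τ′ = (τ∖{i}) ∪ {j} be consecutive. The linear form λ(h) = bᵢ·z_{τ′}(h) − hᵢ vanishes where the segment crosses from τ to τ′, and is negative just afterwards. So λ(g′) > 0. There are only finitely many such forms and g′ is close to g, so λ(g) ≥ 0.

The lattice vector d = y_{τ′} − y_τ is orthogonal to τ ∩ τ′ and has bᵢ·d = λ(g). Hence d ∈ L_τ. Multiplying E(τ) by ξ(d), and using multiplicativity on L_τ, gives E(τ′).

Thus E(τ_r) holds. Since τ_r is feasible for c and c ≥ g, we have z_F − y_{τ_r} = z_{τ_r}(c−g) ∈ L_{τ_r}. Multiplying E(τ_r) by the value of ξ on this vector gives (1). Lemmas 2.1 and 2.2 finish the proof. ∎

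**Proposition 3.1.** *The configuration B = {(1,0,i) : |i| ≤ 1} ∪ {(0,1,j) : |j| ≤ 2} is supernormal, and Chow ≅ Hilb is non-reduced over every field.*

*Proof.* Up to a change of lattice basis, B is the set of lattice points of a trapezoid placed at height one. So it is supernormal [HMS, Proposition 5.1].

Put p = (2,1,0), r = (0,1,0), and uᵢ = (−i,2i,1) for i = −1,0,1. Exactly three pairs in B have p in their cone, namely

βᵢ = {(1,0,i), (0,1,−2i)}, with p = 2(1,0,i) + (0,1,−2i).

The vector uᵢ is a primitive normal to βᵢ. Take a generic w near p with w·uᵢ > 0 for all i, and let 𝒱 = 𝒱_w. Then r and the uᵢ are admissible, and every cone of 𝒱 contains p.

Let R = k[s^{±1},ε]/(ε²), and put s₁ = s and s₀ = s₋₁ = 1. On admissible vectors define

ξ(jr + γuᵢ) = εʲ sᵢ^γ for j ∈ {0,1} and γ ∈ ℤ,

and ξ = 0 otherwise. We check that ξ(y+y′) = ξ(y)ξ(y′) for nonzero y, y′ ∈ L_σ with σ ∈ 𝒱.

If p·(y+y′) ≥ 2, both sides vanish. Otherwise we may assume p·y′ = 0 and j := p·y ≤ 1. Then σ contains some βᵢ, and y′ ∈ ℤuᵢ. The values of y on βᵢ are nonnegative integers α, α′ with 2α + α′ = j. So they are 0 and j, and y ∈ jr + ℤuᵢ. The identity follows, and ξ ∈ Chow_𝒱(R).

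Write t(u) for the coordinate function of u on Chow_𝒱, and put

f = t(r)·(t(u₋₁)t(u₁) − t(u₀)²).

Then f(ξ) = ε(s−1), so f ≠ 0. The vectors r and 4r + u₋₁ are nonnegative on B, so they lie in every L_σ. Since u₋₁ + u₁ = 2u₀,

t(r)⁴t(u₋₁)t(u₁) = t(4r+u₋₁)t(u₁) = t(4r+2u₀) = t(r)⁴t(u₀)².

Hence f⁴ = 0. ∎

## 4. Necessary conditions in every dimension

For c ∈ ℕⁿ we have 0 ∈ F_c, and y ∈ F_c exactly when y⁺ ≤ c.

**Lemma 4.1.** *Suppose all edges of all Q_c are covered. Let w be generic, and let z be a point of a fiber F that is not w-maximal. Then there is u ≠ 0 with z+u ∈ F and w ∈ C(u).*

Each such step increases w. Only finitely many points of F are better than z, so iteration reaches the w-maximal point.

*Proof.* Translate so that z = 0, and write F = F_c with c ∈ ℕⁿ. We may decrease c until it is minimal in ℕⁿ such that 0 is not w-maximal. Call y ∈ F *improving* if w·y > 0. By minimality, every improving y has y⁺ = c.

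Write w = w₁ + w₂ with w₁ ∈ cone(bᵢ : cᵢ > 0) and w₂ ∈ cone(bᵢ : cᵢ = 0). Then w₁ ∈ C(y) for every improving y, and w₂ is nonpositive on F. If some improving y has w₂·y = 0, then w₂ ∈ W(y), and u = y works.

Otherwise put q_t = tw₁ + w₂ = tw + (1−t)w₂. For small t > 0, the form q_t is negative on a finite set of nonzero points of F that generates the tangent cone of Q_c at 0. So 0 is a vertex, and q_t is interior to its normal cone.

Since q₁ = w lies outside that cone, some q_t with 0 < t < 1 lies in the normal cone of an edge at 0. Let u ∈ F be the primitive vector along this edge. The affine function s ↦ q_s·u is negative for small s > 0 and vanishes at t, so u is improving. The edge is covered, so q_t ∈ W(u). Therefore w = q_t + (1−t)w₁ ∈ C(u). ∎

### Proof of Theorem C(a)

The Gröbner fan is the common refinement of the normal fans of the Q_c, and it refines the chamber complex [HMS, §4].

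(i)⇒(ii). Take a general point of the normal cone of an edge with direction u. It lies on a wall of the chamber complex, hence in a cone spanned by m−1 vectors of B. These vectors must span u^⊥. So the normal cone lies in the closed cone W(u).

(ii)⇒(iii). Suppose Φ(M) = 𝒱_w. By Lemma 4.1 and (F1), only the w-maximal point of a fiber can be standard. So M = in_w(J_B).

(iii)⇒(i). By (iii), in_w(J_B) is the same for all generic w in a chamber. ∎

Theorem C(b) follows from the next proposition, applied to a general point of the uncovered part of a normal cone.

**Proposition 4.2.** *Let Φ be bijective. Suppose the p-maximal face of some Q_c is two-dimensional, with direction space V. Suppose also that p ∉ cone(B∩V^⊥) and that p lies in no proper rational subspace of V^⊥. Then V has a basis f₁, f₂ of lattice vectors with*

*B ⊂ f₁^⊥ ∪ f₂^⊥ and p ∈ W(f₁) ∩ W(f₂).*

*Proof.* By Theorem C(a), all edges are covered.

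**Step 1: virtual chambers at p.** Every lattice vector orthogonal to p lies in V. Every subset of B whose cone contains p spans a space strictly containing V^⊥, so its span has dimension at least m−1.

Call a primitive f a *wall vector* if p ∈ W(f). Then f ∈ V, and p is interior to W(f) within f^⊥. In particular:

(∗) B ∩ f^⊥ contains vectors taking both signs on any given vector of V∖ℝf.

The edges of the given face are covered, so there are two independent wall vectors. Hence p is interior to cone(B), and all p-maximal faces are bounded. By linear programming duality, the p-maximal face of any nonempty P_c is a point or a segment parallel to a wall vector.

In each pair ±f of wall vectors, arbitrarily declare one *positive* and the other *negative*. Let v(P) be the end of the p-maximal face of P in the positive direction. This rule satisfies (R), so it defines a virtual chamber 𝒱. (The construction extends the rectangle example in [HMS, §6].)

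A vector u is admissible if p is interior to C(u). A positive wall vector f is also admissible, because the p-maximal face of P_{f⁺} is [0,f].

**Step 2: if Φ(M) = 𝒱, then every standard point is p-maximal in its fiber.**

Suppose not. Take c ∈ ℕⁿ minimal such that x^c ∉ M and 0 is not p-maximal in F_c. Put T = {bᵢ : cᵢ > 0}. By minimality, each y ∈ F_c with p·y > 0 has y⁺ = c, so T ⊂ C(y). By (F1), it suffices to find a nonzero admissible vector in F_c.

Let E be the set of wall vectors in F_c. We may assume they are all negative, so no two are opposite. If f ∈ E and b ∈ B has b·f > 0, then b ∈ T.

Below, w denotes a generic vector very close to p. Thus every cone spanned by a subset of B that contains w also contains p, and the w-maximal points of P_c and Q_c are p-maximal.

*Case 1: E lies in an open half-plane of V.* Choose w negative on E. If |E| ≤ 1, also arrange that the w-maximal point of P_c is v(P_c). This requires w to be positive on at most one positive wall vector, which is compatible with the first condition.

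Lemma 4.1 gives a nonzero u ∈ F_c with w ∈ C(u). So w·u > 0 and p ∈ C(u). If p·u = 0, then p ∈ W(u) and the primitive vector along u lies in E, contradicting w·u > 0. Hence p·u > 0 and u⁺ = c.

If |E| ≤ 1, then u is the w-maximal point v(P_c) of P_c = P_{u⁺}, so u is admissible.

Otherwise take independent f₁, f₂ ∈ E, and suppose p lies on a facet of C(u). The inner normal y of that facet lies in V, say y = α₁f₁ + α₂f₂. By (∗), some b ∈ B has b·f₂ = 0 < b·f₁. Then b ∈ T ⊂ C(u), so α₁ ≥ 0. Likewise α₂ ≥ 0. This gives w·y < 0, contradicting w ∈ C(u). So p is interior to C(u), and u is admissible.

*Case 2: E lies in no open half-plane.* Since E has no opposite pair, it positively spans V. So T contains B∖V^⊥.

Iterate Lemma 4.1 from 0. Every step u has p ∈ C(u), and the final point is p-maximal. Let z → y = z+u be the first step with p·u > 0. Then z ∈ V, so y and u agree on V^⊥. Also T ⊂ C(y). Hence C(y) ⊃ C(u), and p ∈ C(y).

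An inner facet normal of C(y) vanishing at p would lie in V, and so would be nonnegative on all of B. This is impossible, because p is interior to cone(B). So y is admissible, and Step 2 is proved.

**Step 3: a smallest face.** Among the two-dimensional p-maximal faces of all the Q_c, choose G with the fewest lattice points. For each i, deleting the lattice points of G on which bᵢ is maximal leaves a collinear set. Otherwise lowering cᵢ would produce a smaller such face.

Each edge of G is parallel to a wall vector. By (∗), some bᵢ attains its minimum over G exactly on that edge. So every lattice point of G lies on that edge or on the opposite parallel supporting line. Applying this to two adjacent edges shows that G is a triangle or a parallelogram, with no lattice points other than its vertices.

Suppose G is a triangle. Declare its three edge vectors positive in cyclic order. By surjectivity, some M maps to the resulting 𝒱. By (F1), no vertex of G is standard for M. This contradicts Step 2.

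So G is a parallelogram, and its edge vectors f₁, f₂ are wall vectors. A vector bᵢ orthogonal to neither would be maximal at a single vertex, leaving three non-collinear points. Hence B ⊂ f₁^⊥ ∪ f₂^⊥. ∎

## 5. Proof of Theorem B

Lemma 2.2 gives (2)⇒(1).

Both remaining implications use the following notation. Suppose B ⊂ Π₁ ∪ Π₂ in ℝ³, and a primitive vector p ∉ B lies in both cones cone(B∩Πⱼ). The *neighbours* dⱼ, dⱼ′ of p are the vectors of B∩Πⱼ angularly nearest to p on its two sides.

Any three of the four neighbours are independent. They span a pointed four-sided cone D that contains no other vector of B. The two planes cut D into four *quarters*, such as cone(d₁,d₂,p). Each triple of neighbours spans a *half* of D.

### (1)⇒(3)

Let N be the set of primitive vectors p for which some Q_c has an (m−1)-dimensional p-maximal face. We use Gomory's corner polyhedra, in the spirit of [BRT, Theorem 3.5].

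For a basis σ and integral c, let

Q_c^σ = conv{z ∈ ℤᵐ : bᵢ·z ≤ cᵢ for i ∈ σ}.

Its primitive facet normals lie in N ∩ cone(σ), as one sees by making the other coordinates of c large. Consequently:

(†) If every p ∈ N ∩ cone(σ) attains the value p·z_σ(c) on Q_c^σ, then z_σ(c) is a lattice point.

Indeed, z_σ(c) then satisfies all facet inequalities of Q_c^σ. It is the apex of a cone containing Q_c^σ, so it is a vertex.

Each bᵢ with i ∈ σ attains cᵢ on Q_c^σ, because bᵢ is primitive. So σ is unimodular whenever N ∩ cone(σ) ⊂ σ. In particular, N ⊂ B implies that B is supernormal.

The case m = 1 is trivial. For m = 2, Theorem C(a) gives N ⊂ B. Now let m = 3 and assume B is not supernormal.

Choose p ∈ N∖B. Proposition 4.2 provides planes Π₁, Π₂ as above. It also provides two planes for any other q ∈ N∖B, and each of these contains exactly two neighbours of p. So there are two possibilities:

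- They are Π₁ and Π₂, and q = −p.
- After relabelling, they are span(d₁,d₂) and span(d₁′,d₂′), which support opposite facets of D.

In both cases q ∉ D.

Apply (†) to σ = (d₁,d₁′,d₂) with right-hand side (0,0,1). The only possible normal outside σ is p, which attains the required value 0 at the origin. We obtain a lattice functional that vanishes on Π₁ and equals 1 on d₂. By symmetry, *each neighbour has lattice height one over the other plane.* Since p is primitive, all four quarters are unimodular. In the lattice basis d₁, d₂, p we have

d₁ = (1,0,0), d₂ = (0,1,0), d₁′ = (−1,0,k₁), d₂′ = (0,−1,k₂), with k₁, k₂ ≥ 1.  (2)

Suppose the second possibility occurs for some q. Intersecting the two pairs of planes gives B ⊂ {±d₁, ±d₁′, ±d₂, ±d₂′}. The height statement applied to q then gives k₁ = k₂ = 1. So every basis in B is unimodular, contrary to assumption. Hence N∖B ⊂ {p,−p}.

Finally, consider an empty basis of B ∪ N. If it lies in B, it is unimodular by (†). Otherwise it consists of an added vector and one neighbour of that vector from each plane. It then spans a quarter, so it is unimodular. Thus B ∪ N is supernormal, and B is a cross.

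### (3)⇒(2)

Theorem A handles supernormal B. Let B be a cross, with supernormal enlargement B′.

*All edges are covered.* Each Q_c for B is also such a polyhedron for B′, because the added vectors lie in cone(B). By Theorems A and C(a) for B′, the normal cone of an edge with direction u lies in cone(B′∩u^⊥). In particular, u^⊥ is spanned by vectors of B′. If it contains an added vector, it is therefore Π₁ or Π₂. In every case cone(B′∩u^⊥) = cone(B∩u^⊥).

By Theorem A, it remains to treat a virtual chamber 𝒱 containing an empty basis σ₀ that is not unimodular. The cone of σ₀ contains an added vector p. The quarters at p are empty in B′, hence unimodular, so we may use the coordinates (2).

*The chamber 𝒱 is real.* No cone spanned by two vectors of B meets the interior of a quarter. For the positive orthant K, this would require vectors (α,0,γ) and (0,β,γ′) in B with α, β > 0 and max(γ,γ′) > 0. That contradicts the choice of neighbours, and the other quarters are symmetric.

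So a basis cone meeting the interior of D contains a quarter, and hence contains p. If p is interior to it, it contains D. Otherwise p lies inside a facet spanning Π₁ or Π₂, and the cone contains one half of D and misses the interior of the opposite half. In particular, the empty basis σ₀ spans a half of D.

It follows that the complement of the four neighbours is a codimension-one face of Δ. The relation k₂(d₁+d₁′) = k₁(d₂+d₂′) shows that the Gale duals of d₁, d₁′ lie on one side of this face, and those of d₂, d₂′ on the other. So Δ has a maximal face on each side. After relabelling, 𝒱 contains

σ₁ = {d₁,d₁′,d₂} and σ₂ = {d₁,d₂,d₂′}.

By (F2), every cone of 𝒱 meets the interiors of both cone(σ₁) and cone(σ₂). So it contains one of them, and hence contains K. Thus 𝒱 = 𝒱_w for every generic w ∈ K, and the admissible vectors form the union of

L_{σ₁} = {(α,β,γ) ∈ ℕ³ : α ≤ k₁γ} and L_{σ₂} = {(α,β,γ) ∈ ℕ³ : β ≤ k₂γ}.

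*The hypotheses of Lemma 2.2 hold.* Let ξ ∈ Chow_𝒱(R), and let t₁, t₂, t₃ be its values on the unit vectors. If u = (α,β,γ) ∈ L_{σ₁}, then (α,0,γ) lies in both monoids. Using multiplicativity first on L_{σ₁} and then on L_{σ₂} gives

ξ(u) = ξ(α,0,γ) t₂^β = t₁^α t₂^β t₃^γ.

The same formula holds on L_{σ₂} by symmetry.

For a fiber F, let z_F be its w-maximal point. By Theorem C(a), this point is the same for all generic w ∈ K. So z_F − z ∈ ℕ³ for all z ∈ F. Lemma 4.1 gives condition (a), and φ(z) = t^{z_F−z} gives condition (b). Hence ch is an isomorphism over every chart. ∎

**Example.** Let B consist of the six vectors (1,y) with y = ±(1,0), ±(0,1), ±(1,1). Adding (1,0,0) gives all lattice points of a hexagon, which is a supernormal configuration with the same chamber complex. So the Gröbner fan of J_B equals the chamber complex of B. But B is not supernormal and does not lie in two planes, so Φ is not bijective by Theorem B. Thus the conclusion of [HMS, Theorem 1.1] does not imply that of [HMS, Theorem 1.2].

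## References

Numbered results in [BRT], [HMS] and [HS] refer to the arXiv versions.

- [BRT] T. Bogart, A. Raymond, R. R. Thomas, *Small Chvátal rank*, arXiv:0705.1027.
- [DHSS] J. A. De Loera, S. Hoşten, F. Santos, B. Sturmfels, *The polytope of all triangulations of a point configuration*, Doc. Math. 1 (1996), 103–119.
- [HMS] S. Hoşten, D. Maclagan, B. Sturmfels, *Supernormal vector configurations*, J. Algebraic Combin. 19 (2004), 297–313; arXiv:math/0105036.
- [HS] M. Haiman, B. Sturmfels, *Multigraded Hilbert schemes*, J. Algebraic Geom. 13 (2004), 725–769; arXiv:math/0201271.
- [MT] D. Maclagan, R. R. Thomas, *The toric Hilbert scheme of a rank two lattice is smooth and irreducible*, arXiv:math/0208031.
- [St] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, American Mathematical Society, 1996.
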